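\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The last crossing in the retention capacity of random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A random surface with $n$ levels can hold more water, on average, than one with $n+1$ levels. We prove that on the square and triangular lattices this happens for only finitely many $n$: beyond some $n_0$, the retention increases with $n$ at every system size. In the infinite system, only neighboring values of $n$ can be out of order. On the triangular lattice the oscillation behind the effect decays as $n^{-5/36+o(1)}$, with an amplitude given by the Hurwitz zeta function. We also find how the retention depends on the distance from an edge. This gives the finite-size exponent $55/48$ on the triangular lattice, in place of the value $5/4$ proposed earlier. The crossings are shown to stop in any dimension where the percolation transition is continuous.
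\end{abstract}

\maketitle

Imagine an $L\times L$ array of columns with independent random heights, left in the rain until every hollow is full and the surplus runs off the sides. Let $R_n^{(L)}$ be the mean volume of water that stays when the heights are uniform on $0,1,\dots,n-1$, and $R^{(L)}$ the mean volume when they are uniform on $[0,1]$. One would guess that $R_n^{(L)}$ increases with $n$. Knecht, Trump, ben-Avraham and Ziff \cite{KTBZ}, who introduced the model, discovered that it need not. In their simulations on the square lattice, the curves $R_n^{(L)}$ and $R_{n+1}^{(L)}$ cross as $L$ grows, for $n=2,4,7,9,12$ and $14$.

They traced the effect to the density $P_\infty(p)$ of the infinite cluster in site percolation. Replacing the steep rise of $P_\infty$ at the threshold $p_c$ by a jump gives a rule that predicts infinitely many crossings. They noted that the rule fails for $n>30$ and expected the crossings to thin out. Baek and Kim \cite{BK} related the effect to the distance of the fractions $i/n$ from the threshold. Schrenk \emph{et al.}\ \cite{SAZH} gave upper and lower bounds on the retention per site, which differ by an amount of order $n$. These works leave open whether the crossings ever stop.

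In this Letter we prove that they do. We treat the square lattice and the triangular lattice, viewing the latter as the square lattice with one diagonal added to each face. Write $N=(L-2)^2$ for the number of interior sites, and $Q(t)=P_\infty(p_c+t)$, with $Q(t)=1$ for $t\ge1-p_c$. The positive constants $c$ and $C$ depend only on the lattice and may change from line to line, and $\asymp$ means equality up to such constants. Our main result is that, for all $n\ge2$ and $L\ge3$,
\begin{equation}
\bigl|R_n^{(L)}-nR^{(L)}\bigr|\le CN\Theta_n ,
\label{main}
\end{equation}
where
\begin{equation}
\Theta_n=\int_1^\infty \frac{Q(s/n)}{s^2}\,ds\le Cn^{-c}.
\label{Theta}
\end{equation}
As a consequence, there is an $n_0$ such that
\begin{equation}
R_{n+1}^{(L)}>R_n^{(L)}\quad\text{for all } n\ge n_0,\ L\ge3 .
\label{last}
\end{equation}
We show that (\ref{main}) is sharp on the triangular lattice by finding the oscillation to leading order. We then turn to the finite-size correction to $R^{(L)}$, and finally to higher dimensions. The arguments are rigorous, and rest on the percolation results quoted as they are needed.

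To compare different $n$, we build all the surfaces from one set of heights $h_x$, uniform on $[0,1]$. The $n$-level surface is $\lfloor nh_x\rfloor$. The water surface $H_x$ is the minimum, over paths from $x$ to the outer ring of sites, of the largest height on the path, endpoints included. Rounding commutes with minima and maxima, so the $n$-level water surface is $\lfloor nH_x\rfloor$.

Call a site open at level $p$ if $h_x\le p$, and closed otherwise. Then $f_x(p)=\mathrm{Prob}(H_x\le p)$ is the probability that an open path joins $x$ to the boundary, a polynomial in $p$. The fractional part $\{nh_x\}$ has mean $1/2$, so
\begin{equation}
R_n^{(L)}-nR^{(L)}=\sum_x\int_0^1\bigl(\tfrac12-\{np\}\bigr)f_x'(p)\,dp ,
\label{saw}
\end{equation}
where the sum runs over the interior sites.

We measure distances in the maximum norm. In the infinite lattice, let $G_x^k$ be the lowest level at which $x$ is joined to distance $k$. It increases with $k$ to a limit $G_x$, whose distribution function is $P_\infty$. A site at distance $k$ from the boundary satisfies
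\begin{equation}
G_x^k\le H_x\le G_x ,
\label{sandwich}
\end{equation}
so $f_x(p)\to P_\infty(p)$ as $k\to\infty$. Since $P_\infty$ is continuous in the plane, $R^{(L)}/L^2$ and $R_n^{(L)}/L^2$ converge to $r=\langle G_x-h_x\rangle$ and $r_n=\langle\lfloor nG_x\rfloor-\lfloor nh_x\rfloor\rangle$.

We first determine which curves can be out of order in this limit. Write $G_x=\max(h_x,T)$, where $T$ is the lowest level at which some neighbor of $x$ is joined to infinity without using $x$. This spill level is independent of $h_x$. Averaging over $h_x$ gives
\begin{equation}
r_n=\langle\phi_n(T)\rangle,\qquad
\phi_n(t)=\frac{\lfloor nt\rfloor(\lfloor nt\rfloor+1)}{2n}.
\label{exact}
\end{equation}
This is a resummation of the decomposition in \cite{KTBZ}, and the approximate formula of that paper is what results from setting $T=p_c$.

Now $T\ge p_c\ge1/2$ on both lattices \cite{KestenBook}. If $m\ge n+2$ and $t\ge1/2$, then $\lfloor mt\rfloor\ge\lfloor nt\rfloor+1$, and hence
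\[
\phi_m(t)>\tfrac t2\lfloor mt\rfloor\ge\tfrac t2\bigl(\lfloor nt\rfloor+1\bigr)\ge\phi_n(t).
\]
It follows that
\begin{equation}
r_m>r_n\quad\text{whenever } m\ge n+2 .
\label{neighbors}
\end{equation}
Thus only neighboring curves can be out of order, and $r_n$ never drops twice in a row.

To control neighboring curves we must show that the sawtooth in (\ref{saw}) averages out. Let $\pi(k)$ be the probability at $p_c$ of an open path, or arm, from a site to distance $k$. Let $\pi_4(k)$ be the probability of four such arms, alternately open and closed. On the square lattice, closed paths may take diagonal steps. Put $\epsilon(k)=1/[k^2\pi_4(k)]$, and let $\xi=\xi(p)\ge1$ be the correlation length defined by box crossings. We use four results of near-critical theory, valid on both lattices \cite{Kesten,Nolin}.

(a) We have $|p-p_c|\asymp\epsilon(\xi)$, and $P_\infty(p)\asymp\pi(\xi)$ for $p>p_c$.

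(b) Let $i\le j\le\xi$. An annulus of radii $i$ and $j$ is crossed by an open arm with probability at most $C\pi(j)/\pi(i)$, and by four alternating arms with probability at most $C\pi_4(j)/\pi_4(i)$. For three alternating arms confined to a half plane, the bound is $C(i/j)^2$. If $p\ge1/4$, a site is joined to distance $j$ with probability at least $c\pi(j)$.

(c) For $i\le j$, both $\pi(j)/\pi(i)$ and $\epsilon(j)/\epsilon(i)$ lie between $c(i/j)^2$ and $C(i/j)^c$. Also $\pi(j)/\epsilon(j)\ge c\,\pi(i)/\epsilon(i)$, which is the five-arm exponent $2$ combined with Reimer's inequality \cite{Reimer}.

(d) Call a path a minority path if it is open and $p<p_c$, or closed and $p>p_c$. A box whose side is a fixed multiple of $k$ contains a minority path of diameter at least $k$ with probability at most $Ce^{-ck/\xi}$.

From (a) and (c) we get $\pi(\xi(p_c\pm t))\asymp Q(t)$ and
\begin{equation}
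Q(s)\le C(s/t)^c\,Q(t),\qquad s\le t\le1 .
\label{Qpower}
\end{equation}
Taking $t=1$ gives the inequality in (\ref{Theta}).

The central estimate is that, uniformly in $L$ and in the position of $x$,
\begin{equation}
|f_x''(p_c\pm t)|\le C\,Q(t)/t^2 .
\label{second}
\end{equation}
A bound on the first derivative of $P_\infty$ appears in \cite{BKN}. To reach the second derivative we count pairs of pivotal sites, using Kesten's method of disjoint annuli \cite{Kesten} and the usual half-plane treatment of sites near a boundary \cite{Werner}.

Apply Russo's formula twice. Then $f_x''$ is a sum over ordered pairs of distinct sites $v,w$. Each term is the mean second difference, in the states of $v$ and $w$, of the indicator that $x$ is joined to the boundary. This difference is $0$ or $\pm1$. When it is nonzero, each of the two sites is pivotal for some state of the other. It therefore suffices to bound the expected number of such pairs.

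Let $w\ne x$ be either member of such a pair. There is a self-avoiding path from $x$ through $w$ to the boundary, and there is a circuit in the system that surrounds $x$ and meets this path only at $w$. Apart from $v$ and $w$, the path is open and the circuit is closed.

Take an annulus centered at $w$, with radii $i<j\le|w-x|/2$, that does not contain $v$ (which may lie in its hole). Let $D$ be the distance from $w$ to the boundary. The part of the annulus with radii below $D$ is crossed by four alternating arms. In the part with radii above $2D$, the arm leading to the boundary may be missing. The other three, however, lie in a half plane whose edge is at distance $D$ from $w$. By (c), $(i/j)^2\le C\pi_4(j)/\pi_4(i)$ for all $i\le j$, so the half-plane bound in (b) is at least as strong as the four-arm bound. For $j\le\xi$, the arms in the annulus thus have probability at most $C\pi_4(j)/\pi_4(i)$, wherever the boundary lies. We call them pivotal arms.

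Now let $w$ be the member farther from $x$, with $k\le|w-x|<2k$ and $k$ a power of 2. Let $j$ be the smaller of $|v-x|$ and $|v-w|$, or $j=1$ if $v=x$. Suppose for the moment that $k\le\xi$. Below, an empty annulus imposes no condition and costs only a constant.

If $|v-x|\le|v-w|$, four events occur on disjoint sets of sites. There is an open arm from $x$ to radius $j/200$, and another across the annulus around $x$ with radii $2j$ and $k/100$. There are pivotal arms around $v$ to radius $j/200$, and around $w$ to radius $k/100$. The joint probability is at most
\[
C\,\pi(j)\,\frac{\pi(k)}{\pi(j)}\,\pi_4(j)\,\pi_4(k).
\]
If instead $|v-w|<|v-x|$, there is an open arm from $x$ to radius $k/100$. There are pivotal arms around each of $v$ and $w$ to radius $j/200$, and across the annulus around $w$ with radii $2j$ and $k/100$. The joint probability is at most
\[
C\,\pi(k)\,\pi_4(j)^2\,\frac{\pi_4(k)}{\pi_4(j)}.
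\]
In both cases the bound is $C\pi(k)\pi_4(j)\pi_4(k)$.

If $k>\xi$, we cut the arms off at radius $\xi$. By (c), this weakens the bound by at most a fixed power of $k/\xi$. The events used so far are determined inside three boxes of radius $k/100$, centered at $x$, $v$ and $w$. Each box meets at most two of the first ten annuli of width $k/10$ around $w$, so one of these annuli misses all three. That annulus is crossed by a minority path: the path to $x$ if $p<p_c$, and the circuit if $p>p_c$. By (d), we gain an independent factor $Ce^{-ck/\xi}$, which absorbs the power of $k/\xi$.

There are at most $Ck^2$ choices of $w$, and at most $Cj$ choices of $v$ for each $j$. By (c), $\sum_{j\le2k}j\pi_4(j)\le C/\epsilon(k)$. Hence
\[
|f_x''(p)|\le C\sum_{k=1,2,4,\dots}\frac{\pi(k)}{\epsilon(k)^2}\,e^{-ck/\xi}
\le C\,\frac{\pi(\xi)}{\epsilon(\xi)^2}.
\]
The last step holds because, by (c), $\pi(k)/\epsilon(k)^2$ grows at least like one positive power of $k$ and at most like another. With (a), this proves (\ref{second}).

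We can now bound (\ref{saw}). We may assume $n\ge20$, since the left side of (\ref{main}) never exceeds $N/2$. Divide $[0,1]$ into the cells $I=[i/n,(i+1)/n]$. The primitive of $\frac12-\{np\}$ vanishes at both ends of a cell and is at most $1/(8n)$ in between. Integration by parts gives
\begin{equation}
\Bigl|\int_I\bigl(\tfrac12-\{np\}\bigr)f_x'\,dp\Bigr|\le\frac1{8n}\int_I|f_x''|\,dp .
\label{cell}
\end{equation}
By (\ref{second}), the cells at distance at least $1/n$ from $p_c$ contribute at most $C\Theta_n$ in total.

The remaining cells contribute at most the probability that $|H_x-p_c|\le2/n$. On each side of $p_c$, the mean value theorem gives a point at distance between $0.1$ and $0.2$ where $f_x'\le10$. Integrating (\ref{second}) from these points yields $f_x'(p_c\pm t)\le C\int_t^\infty Q(s)s^{-2}ds$ for $t\le0.1$. The probability in question is therefore at most
\[
C\int_0^{1/n}\frac{Q(s)}{s}\,ds+\frac Cn\int_{1/n}^\infty\frac{Q(s)}{s^2}\,ds\le C\Theta_n ,
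\]
where we used (\ref{Qpower}) and $Q(1/n)\le\Theta_n$. Summing over $x$ proves (\ref{main}).

An interior site fills at least to the height of the lowest of its $z$ neighbors, so
\begin{equation}
\frac{R^{(L)}}N\ge\int_0^1p(1-p)^z\,dp=\frac1{(z+1)(z+2)} .
\label{positive}
\end{equation}
Since $z\le6$, we find $R_{n+1}^{(L)}-R_n^{(L)}\ge N(1/56-Cn^{-c})$, which proves (\ref{last}).

It also follows that (\ref{neighbors}) holds for finite systems, apart from finitely many triples $(n,m,L)$. Indeed, an exception needs $n<n_0$. The bounds $R_n^{(L)}\le nN$ and $R_m^{(L)}\ge N(m/56-1/2)$ then limit $m$. For each remaining pair, the strict inequality (\ref{neighbors}) limits $L$.

On the triangular lattice, where $p_c=1/2$, the oscillation can be computed. With $\beta=5/36$, we find as $n\to\infty$
\begin{equation}
r_n=nr-\bigl[\zeta(-\beta,\sigma)+o(1)\bigr]P_\infty\bigl(\tfrac12+\tfrac1n\bigr).
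\label{zeta}
\end{equation}
Here $\zeta$ is the Hurwitz zeta function, and $\sigma=1$ for even $n$ and $\sigma=1/2$ for odd $n$.

The derivation uses two further known facts about this lattice. First, $\pi(k)$ and $\epsilon(k)$ vary regularly, with indices $-5/48$ and $-3/4$ \cite{LSW,SW,GPS13}. Second, in both relations of (a) the ratio of the two sides converges as $p\downarrow p_c$ \cite{GPS18,BKN}. Together these give
\begin{equation}
Q(st)/Q(t)\to s^\beta\qquad(t\downarrow0)
\label{RV}
\end{equation}
for each $s>0$. Potter's bound \cite{BGT} then gives $Q(st)\le Cs^{1/2}Q(t)$ for $s\ge1\ge t$. In particular $\Theta_n\asymp Q(1/n)=n^{-5/36+o(1)}$.

The contribution of a cell $[a,b]$ to (\ref{saw}) equals $n\int_a^bf_x\,dp-\frac12[f_x(a)+f_x(b)]$. As $L\to\infty$ we may replace $f_x$ by $P_\infty$ in this expression, and the bound from (\ref{second}) and (\ref{cell}) survives the limit. The cell endpoints above $p_c$ are $p_c+(i+\sigma)/n$, with $i\ge0$. Fix an integer $J\ge1$. The cells above $p_c+(J+\sigma)/n$ contribute at most
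\[
C\int_J^\infty Q(s/n)\,s^{-2}\,ds\le CJ^{-1/2}Q(1/n)
\]
in absolute value. The cells below contribute exactly
\[
\int_0^{J+\sigma}\!Q\Bigl(\frac sn\Bigr)ds-\sum_{i=0}^{J-1}Q\Bigl(\frac{i+\sigma}n\Bigr)-\frac12Q\Bigl(\frac{J+\sigma}n\Bigr).
\]
Divide by $Q(1/n)$ and let $n\to\infty$ with fixed parity. By (\ref{RV}), the limit is
\[
\frac{(J+\sigma)^{1+\beta}}{1+\beta}-\sum_{i=0}^{J-1}(i+\sigma)^\beta-\frac12(J+\sigma)^\beta .
\]
As $J\to\infty$ this tends to $-\zeta(-\beta,\sigma)$ by the Euler--Maclaurin formula, which proves (\ref{zeta}). Zeta terms of this kind are familiar from the quadrature of functions with a branch point \cite{Navot}.

Since $\zeta(-\beta,1)=\zeta(-\beta)<0$ and $\zeta(-\beta,\frac12)=(2^{-\beta}-1)\zeta(-\beta)$, both amplitudes are nonzero. The order of (\ref{main}) therefore cannot be improved on this lattice. Subtracting consecutive terms gives
\begin{multline}
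r_{n+1}-r_n-r\\
\sim(-1)^{n+1}\,(2-2^{-\beta})\,|\zeta(-\beta)|\,P_\infty\bigl(\tfrac12+\tfrac1n\bigr).
\end{multline}
The alternating term does die out, but only as $n^{-5/36+o(1)}$.

We turn to the finite-size behavior of the continuum system, on both lattices. In Ref.~\cite{KTBZ} the deficit $rL^2-R^{(L)}$ was argued to scale as $L^{2-1/\nu}=L^{5/4}$, where $\nu=4/3$ is the correlation-length exponent. The argument counts a drained layer of thickness $\xi$ along the boundary. However, the drained sites fill only a fraction of order $\pi(\xi)$ of that layer. We show that a site at distance $k\ge1$ from the boundary satisfies
\begin{equation}
r-\langle H_x-h_x\rangle\asymp\pi(k)\,\epsilon(k).
\label{profile}
\end{equation}
This edge profile was one of the questions raised in \cite{KTBZ}.

The left side equals $\int_0^1[f_x(p)-P_\infty(p)]\,dp$, and the integrand is nonnegative by (\ref{sandwich}). For the lower bound, take $p_c-c\epsilon(k)\le p<p_c$ with $c$ small. Then $P_\infty(p)=0$, and $\xi\ge k$ by (a) and (c). The box of radius $k$ around $x$ has a side on the boundary, and its four sides are equivalent under symmetries of the lattice. So $f_x(p)\ge c\pi(k)$ by (b), and the lower bound follows.

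For the upper bound, (\ref{sandwich}) shows that the integrand is at most the probability that $x$ lies in a finite cluster reaching distance $k$. This requires an open arm to radius $k/2$ and, independently, a long minority path outside that radius. For $p<p_c$, the minority path is the continuation of the arm. For $p>p_c$, it is a piece of the closed circuit enclosing the cluster. If the greatest distance of that circuit from $x$ is between $2^ik$ and $2^{i+1}k$, the piece can be chosen with diameter at least $2^{i-2}k$. Using (b), and summing (d) over $i$ when $k>\xi$, we get
\begin{equation}
f_x(p)-P_\infty(p)\le C\,\pi(\min(k,\xi))\,e^{-ck/\xi}.
\label{finitecluster}
\end{equation}
By (a), the set of $p$ with $\xi(p)\ge j$ has length at most $C\epsilon(j)$. Split the integral into the ranges $\xi\ge k$ and $2^{-i-1}k\le\xi<2^{-i}k$, $i\ge0$. By (c), the total is at most $C\pi(k)\epsilon(k)\sum_i16^ie^{-c2^i}$, which proves (\ref{profile}).

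There are at most $4L$ sites at each distance $k$ from the boundary, and at least $cL$ when $k\le L/4$. Summing (\ref{profile}), and using (c) to extend the range of $k$, gives
\begin{equation}
rL^2-R^{(L)}\asymp L\sum_{k=1}^L\pi(k)\,\epsilon(k).
\label{deficit}
\end{equation}

The same formula holds for the deficit in the mean number of wet sites. Given $h_x=p$, the site $x$ is dry with probability $f_x(p)/p$, so the integrand above is merely divided by $p$. This changes it by a bounded factor for $p\ge1/4$. For $p<1/4$, monotonicity of the conditional probability gives $f_x(p)/p\le4f_x(1/4)\le Ce^{-ck}$, which is negligible.

On the triangular lattice, the profile (\ref{profile}) is $k^{-41/48+o(1)}$, and
\begin{equation}
rL^2-R^{(L)}=L^{55/48+o(1)} .
\label{5548}
\end{equation}
On the square lattice, (\ref{deficit}) is unconditional. It gives the same exponent $2-(1+\beta)/\nu=55/48$ if $\beta$ and $\nu$ take their accepted values, which remain unproved there. Even assuming only $\nu=4/3$, the bound $\pi(k)\le Ck^{-c}$ makes the exponent strictly smaller than $5/4$. The measured value $1.25\pm0.05$ \cite{KTBZ} is plausibly an effect of slow convergence. As an illustration, $L\sum_{k\le L}k^{-41/48}$ has a large negative term linear in $L$, and its local exponent is still about $1.22$ at $L=1000$.

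The end of the crossings is not special to the plane. On the hypercubic lattice in $d\ge3$ dimensions, with $N=(L-2)^d$, we show that
\begin{equation}
\limsup_{n\to\infty}\ \sup_{L\ge3}\frac{|R_n^{(L)}-nR^{(L)}|}{N}\le P_\infty(p_c).
\label{highd}
\end{equation}
By (\ref{positive}), the conclusion (\ref{last}) then holds whenever $P_\infty(p_c)=0$. For site percolation this is known for large $d$ \cite{HM}, and for $d=3$ it is the result of a recent preprint \cite{OAI}.

To prove (\ref{highd}), replace $H_x$ by $\min(H_x,G_x^k)$. Since $H_x\le G_x$, the two differ only if $G_x^k\ne G_x$. The new variable depends on at most $M=(2k+1)^d$ heights, so by Russo's formula its distribution function has second derivative at most $M^2$ in absolute value. Equations (\ref{saw}) and (\ref{cell}) give
\begin{equation}
\frac{|R_n^{(L)}-nR^{(L)}|}{N}\le\mathrm{Prob}(G_x^k\ne G_x)+\frac{M^2}{8n}.
\label{soft}
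\end{equation}

The first term is handled by an argument from invasion percolation \cite{CCN}. Fix $q>p_c$. At level $q$, a site on the edge of a half space starts an infinite open path in that half space with some probability $\eta>0$ \cite{GM}. Condition on the heights within distance $k$ of $x$, and pick a site at distance $k$ that is joined to $x$ within this box at level $G_x^k$. The half space beyond its face is unexplored. Hence $G_x\le\max(q,G_x^k)$ with conditional probability at least $\eta$.

By L\'evy's zero--one law, this inequality holds almost surely for some $k$, and so for all larger $k$. If $G_x>q$, it forces $G_x^k=G_x$. The first term in (\ref{soft}) therefore has upper limit at most $P_\infty(q)$ as $k\to\infty$. Let $n\to\infty$, then $k\to\infty$, and finally $q\downarrow p_c$. Right continuity of $P_\infty$ gives (\ref{highd}).

This also shows why the rule of \cite{KTBZ} has no last crossing. Setting $T=p_c$ gives the water level an atom, on which the sawtooth in (\ref{saw}) never averages out.

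Several questions remain. Our constants do not give a useful value of $n_0$, and the individual crossings at small $n$ still rest on simulation. We do not know whether two curves can cross more than once, or whether (\ref{neighbors}) has any exceptions at finite $L$. On the square lattice, the derivation of (\ref{zeta}) would go through with $\sigma=1-\{np_c\}$, given the regular variation (\ref{RV}). Locating the last crossing on that lattice is a natural next problem.

\end{document}
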